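\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.2in,vmargin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

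\title[Orbits and unions of algebraic subgroups]{Intersections of orbits of self-maps with unions of algebraic subgroups in semiabelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a semiabelian variety over an algebraically closed field of any characteristic. Bell and Ghioca proved that the times at which an orbit of a rational self-map of $G$ visits a finitely generated subgroup $\Gamma$ form finitely many arithmetic progressions together with a set of Banach density zero. We prove the same conclusion, for every $c$, when $\Gamma$ is replaced by the union of all algebraic subgroups of codimension at least $c$, or of all cosets of codimension at least $c$ defined over $\Gamma$. We also determine, outside a set of times of density zero, the smallest algebraic subgroup containing each point of the orbit.
\end{abstract}

\maketitle

\section{Introduction}

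The Mordell--Lang theorem describes how a subvariety of a semiabelian variety $G$ meets a subgroup of finite rank. Since the work of Bombieri, Masser and Zannier \cite{BMZ} and the conjectures of Zilber and Pink, it has been viewed as the first case of a larger problem, in which one subgroup is replaced by the union $G^{[c]}$ of all algebraic subgroups of codimension at least $c$; see \cite{Zan}. In a torus, for instance, $G^{[1]}$ consists of the points whose coordinates are multiplicatively dependent, with no bound on the exponents.

Bell and Ghioca \cite{BG} proved an analogue of the Mordell--Lang theorem in which an orbit takes the place of the subvariety. If $\Phi$ is a rational self-map of $G$ and $\Gamma$ is a finitely generated subgroup, then $\{n\colon\Phi^n(\alpha)\in\Gamma\}$ is a union of finitely many arithmetic progressions and a set of Banach density zero. Here $S\subseteq\N_0$ has \emph{Banach density zero} if $|S\cap I|/|I|\to0$ as the length of the interval $I$ tends to infinity. We call such a set \emph{negligible}, and ``almost all $n$'' means all $n$ outside a negligible set. In this paper we extend their theorem to the Zilber--Pink setting, in every codimension and every characteristic.

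Let $G$ be defined over an algebraically closed field $K$ and let $\Gamma\subseteq G(K)$ be a subgroup. A \emph{$\Gamma$-coset} is a nonempty set of the form $\{z\in G\colon(z,\gamma)\in B\}$, where $\gamma\in\Gamma^r$ for some $r$ and $B$ is an algebraic subgroup of $G\times G^r$. We write $G^{[c]}_\Gamma$ for the union of the $\Gamma$-cosets of codimension at least $c$. This set contains $\Gamma+G^{[c]}$, and it equals $G^{[c]}$ if $\Gamma=0$. A sequence $(z_n)$ in $G(K)$ is \emph{dynamical} if $z_n=f(\Phi^n(\alpha))$, where $\Phi$ is a rational self-map of a quasi-projective variety $X$, $f\colon X\dashrightarrow G$ is a rational map, and both maps are defined along the orbit of $\alpha\in X(K)$. The setting of \cite{BG} is $X=G$, $f=\mathrm{id}$.

\begin{thm}\label{thm:main}
Let $G$ be a semiabelian variety over an algebraically closed field $K$ of arbitrary characteristic, let $(z_n)$ be a dynamical sequence in $G(K)$, and let $\Gamma\subseteq G(K)$ be a subgroup of finite rank. Let $\Sigma$ be either $\Gamma$ or one of the sets $G_\Gamma^{[c]}$, $0\le c\le\dim G$. Then:
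\begin{enumerate}
\item[(i)] $\{n\colon z_n\in\Sigma\}$ is a union of finitely many arithmetic progressions and a set of Banach density zero;
\item[(ii)] if $(z_n)$ is an orbit of a regular self-map of $G$, the set of density zero can be taken to be finite.
\end{enumerate}
\end{thm}

\begin{remark}
The case $\Sigma=\Gamma$ contains the theorem of \cite{BG}. For $G=\bG_m^N$ and $\Gamma=\Delta^N$, a point lies in $G^{[c]}_\Gamma$ exactly when its coordinates satisfy $c$ independent multiplicative relations modulo $\Delta$. So for dynamical sequences $a_n^{(1)},\dots,a_n^{(N)}$ in $K^\times$, the rank of the group $\langle a_n^{(1)},\dots,a_n^{(N)}\rangle$ agrees with a periodic function for almost all $n$. In characteristic zero this applies to nowhere vanishing coefficient sequences of $D$-finite power series.
\end{remark}

Part (i) comes from a structure theorem. Let $T=\bG_m^N$ be the maximal torus of $G$. Throughout, $p$ is the characteristic exponent of $K$, so that $p=1$ in characteristic zero.

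\begin{thm}\label{thm:structure}
Let $(z_n)$ be a dynamical sequence in $G(K)$. There are a linear recurrence sequence $(\beta_n)$ in $G(K)$ with $t_n:=z_n-\beta_n\in T(K)$ and an integer $q\ge1$ such that, for each $0\le a<q$, there are vectors $\chi_1,\dots,\chi_s\in\Z[x]^N$, linearly independent over $\Q(x)$, with the following properties.
\begin{enumerate}
\item[(i)] Each $n\mapsto t_{qn+a}^{\chi_i(p^n)}$ is a linear recurrence sequence in the group $K^\times$.
\item[(ii)] Let $T_n\subseteq T$ be the identity component of the common kernel of the characters $\chi_i(p^n)$. If $\Gamma\subseteq G(K)$ has finite rank, then for almost all $n$, every algebraic subgroup $B$ with $z_{qn+a}\in\Gamma+B$ contains $T_n$.
\end{enumerate}
The $\chi_i$ can be taken constant if $p=1$, and equal to the standard basis if $s=N$.
\end{thm}

By (i), the points $z_{qn+a}$ lie in $\Gamma_0+T_n$ for one group $\Gamma_0$ of finite rank. Hence the tori in (ii) are as large as possible.

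The proof in \cite{BG} rests on the theorems of Bell, Chen and Hossain \cite{BCH} and of Bell and Ghioca \cite{BG2} on dynamical sequences in finitely generated subgroups of $K^\times$. These treat one multiplicative relation at a time. They give no control over relations whose exponents vary with $n$. Such relations were studied for self-maps of $\mathbb{P}^1$ over number fields in \cite{OSSZ,BOSS}. In higher dimension, Mello and Yasufuku \cite{MY} obtain non-density results for endomorphisms of $\mathbb{P}^N$ under a hypothesis on integral points related to Vojta's conjecture. A proof of the Zilber--Pink conjecture for abelian varieties over $\Qbar$ has been announced in \cite{OAI}, but the difficulty in our problem lies in the toric part.

We show that frequent relations along an orbit would produce too many relations at a generic point. Habegger's bounded height theorem \cite{Hab} does not suffice to exclude this, because the varieties that arise may be covered by anomalous subvarieties. In characteristic zero, the bound we need is a weak form of what the Zilber--Pink conjecture predicts for tori. We prove it by combining Habegger's use of real subspaces and tropical geometry with the method of Vojta and Faltings \cite{Fal}; see \cite{AMZ,Dill} for related inequalities. In characteristic $p$ that bound is false, and we use the dynamics to find all the additional relations caused by Frobenius. The first example shows that they occur.

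\begin{example}
Let $\phi(x)=x^2-x+1\in\F_p[x]$, let $\Phi(x,y)=(\phi(x),\phi(y)^p)$, and let $\alpha=(t,t)$ with $t$ transcendental. Then $\Phi^n(\alpha)=(a_n,a_n^{p^n})$, where the $a_n=\phi^n(t)$ are pairwise coprime. The whole orbit lies in $(\bG_m^2)^{[1]}$, but the smallest algebraic subgroup containing $\Phi^n(\alpha)$ is $y=x^{p^n}$, which is different for each $n$.
\end{example}

The second example shows that $G^{[c]}_\Gamma$ cannot be replaced by $\Gamma+G^{[c]}$ in Theorem~\ref{thm:main}, even for a translation.

\begin{example}
In $G=\bG_m^4$ take $z_n=(2^n,3,5,7)$ and
\[\Gamma=\{(3^i5^j7^k,2^i,2^j,2^k)\colon i,j,k\in\Z\}.\]
For $\gamma\in\Gamma$, the matrix of exponents of $z_n\gamma$ has determinant $n-i^2-j^2-k^2$. Thus $z_n\in\Gamma\cdot G^{[1]}$ if and only if $n$ is a sum of three squares, that is, not of the form $4^a(8b+7)$. This set and its complement both have positive density in $q\N$ for every $q$.
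\end{example}

The negligible set in Theorem~\ref{thm:main}~(i) can be infinite, as $z_n=n+1$ and $\Gamma=\langle2\rangle$ show \cite{BG}. Our argument uses ultrafilters and gives no rate of decay for its density.

Section~\ref{sec:technical} contains background material, and Section~\ref{sec:regular} proves Theorem~\ref{thm:main}~(ii). In Section~\ref{sec:relations} we bound the number of relations at a generic point. In characteristic $p$ this requires an independence hypothesis, which we verify for orbits in Section~\ref{sec:frobenius}. Theorems~\ref{thm:structure} and~\ref{thm:main}~(i) are proved in Section~\ref{sec:general}.

\section{Technical background}\label{sec:technical}

\subsection{Linear recurrence sequences}

A sequence in an abelian group is a \emph{linear recurrence sequence} if it is killed by a monic integer polynomial in the shift operator. The constant term may vanish, so changing finitely many terms does not affect this property. It is also preserved by sums, homomorphisms, multiplication by $p^n$, restriction to arithmetic progressions, and interlacing.

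By the Skolem--Mahler--Lech theorem, the zero set of such a sequence in a field of characteristic zero is eventually periodic. Consequently, so is the set of times at which a linear recurrence sequence in any abelian group lies in a given subgroup \cite[Proposition~3.2]{BG}. We also need a classical argument about $q$-difference equations.

\begin{lemma}\label{lem:borel}
Let $(w_n)$ be integers with $\sum_jc_j(b^n)w_{n+j}=0$ for large $n$, where the $c_j\in\Z[x]$ are not all zero. Suppose that either the $c_j$ are constant, or $b\ge2$ is an integer and $w_n$ grows at most exponentially. Then $(w_n)$ is a linear recurrence sequence.
\end{lemma}

\begin{proof}
Let $W(x)=\sum w_nx^n$. In the first case $W$ is rational. In the second, $W$ converges near $0$, and $\sum_la_l(x)W(b^lx)$ is a polynomial for some polynomials $a_l$, not all zero. This equation continues $W$ meromorphically to $\mathbb{C}$, so $W$ is rational by Borel's theorem. Fatou's lemma now gives a monic recurrence over $\Z$.
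\end{proof}

\subsection{Orbits}

Let $k$ be a subfield of $K$. An \emph{orbit over $k$} is a sequence $x_n=\Phi^n(x_0)\in U(K)$, where $U$ is open in a quasi-projective $k$-scheme $X$ and $\Phi\colon U\to X$ is a $k$-morphism.

\begin{lemma}\label{lem:limit}
There are distinct irreducible closed sets $Y_0,\dots,Y_{r-1}\subseteq X$ of equal dimension such that $x_n\in Y_a$ for all large $n\equiv a\pmod r$, and each proper closed subset of $Y_a$ is avoided by $x_n$ for almost all $n\equiv a\pmod r$.
\end{lemma}

\begin{proof}
The closures of the tails of the orbit stabilize to a set $Y$, and $\Phi(Y\cap U)$ is dense in $Y$. So $\Phi$ permutes the components of $Y$. It does so cyclically, since the tails are dense, and hence the components have equal dimension. By \cite{BGT}, the times at which the orbit visits a closed set $Z$ either form a negligible set or include an infinite arithmetic progression. In the latter case $Y$ is covered by the closures of finitely many images of $Z$, so $\dim Z\ge\dim Y$.
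\end{proof}

We call the $Y_a$ the \emph{limit components}. Taking $k=K$, we see that a dynamical sequence with finitely many values is eventually periodic. Also, a dynamical sequence in an abelian variety $A$ is a linear recurrence sequence. Indeed, the rational maps $Y_a\dashrightarrow A$ modulo constants form the finitely generated group $\Hom(\mathrm{Alb}(Y_a),A)$, on which composition with $\Phi^r$ satisfies a monic equation.

\subsection{Semiabelian varieties}

We write $1\to T\to G\xrightarrow{\pi}A\to1$, with $A$ an abelian variety. Algebraic subgroups are reduced, and $B^0$ is the identity component of $B$. Recall that a finitely generated domain has a finitely generated unit group. It follows that in the multiplicative group of a finitely generated field, subgroups of finite rank are finitely generated.

\begin{lemma}\label{lem:characters}
For each $\Gamma\subseteq G(K)$ of finite rank there is $\Delta\subseteq K^\times$ of finite rank with the following property. If $B$ is an algebraic subgroup of $G$, $t\in T(K)\cap(\Gamma+B)$, and $\chi$ is a character of $T$ trivial on $(B\cap T)^0$, then $\chi(t)\in\Delta$.
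\end{lemma}

\begin{proof}
Let $\Gamma'\subseteq\Gamma$ be finitely generated with $\Gamma/\Gamma'$ torsion. Choose a finitely generated normal subring $O\subseteq K$ over which $G$ extends to a group scheme of finite type and $\Gamma'$ consists of $O$-points. We may assume that $\pi$, the inclusion of $\bG_m^N$, and all endomorphisms of $A$ are defined over the fraction field $K_1$ of $O$. Let $\Delta$ be the division group of $O^\times$.

We are free to replace $t$ and $\chi$ by positive multiples. So we may assume that $t=\gamma+b$ with $\gamma\in\Gamma'$ and $b\in B^0$, and that $\chi$ extends to a character of $G'=T+B^0$ trivial on $B^0$. Then $\gamma\in G'$ and $\chi(t)=\chi(\gamma)$. The group $G'$ is the preimage of an abelian subvariety of $A$, so it is defined over $K_1$. So is $\chi$, because a character of $G'$ is determined by its restriction to $T$.

Let $v$ be the valuation at a height one prime of $O$. Some constant multiple of $\chi$ is regular on the closure of $G'$ over the valuation ring. Hence $v(\chi(j\gamma))=jv(\chi(\gamma))$ is bounded below for $j\in\Z$, and $v(\chi(\gamma))=0$. Thus $\chi(\gamma)\in O^\times$.
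\end{proof}

\subsection{Heights and ultrapowers}

Let $K_0$ be an infinite finitely generated field. If $p=1$, put $\mathbb K=\Qbar$ with its usual places. If $p>1$, put $\mathbb K=\overline{K_0}$, choose a transcendence basis of $K_0$, and use the places above the prime divisors of the corresponding projective space over $\F_p$. We write $\int dv$ for the normalized sum over places, and
\[h(a_1,\dots,a_m)=\int\log\max(1,|a_1|_v,\dots,|a_m|_v)\,dv .\]
The height of a polynomial or a matrix is that of its family of coefficients. If $p>1$, the height vanishes exactly on $\overline{\F}_p$ and is bounded away from $0$ on $K_0\setminus\overline{\F}_p$. Over $\Qbar$ we use the following two results.

\begin{prop}[{Absolute Siegel lemma; see \cite[Lemme~4.7]{DP}}]\label{prop:siegel}
A matrix of height $h$ with $m\ge2$ columns and rank at most $m/2$ has a nonzero vector of height at most $h+2\log m$ in its kernel.
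\end{prop}

\begin{prop}[Product theorem \cite{Fal,Ev}]\label{prop:product}
Given $\epsilon>0$ and blocks of variables $y_1,\dots,y_t$, there is $C$ with the following property. Let $P\neq0$ have degree at most $D_i$ in $y_i$, where $D_i\ge CD_{i+1}$ and $D_{t+1}=1$. Suppose that the Taylor coefficients of $P$ at $(\eta_1,\dots,\eta_t)$ vanish for all multi-indices $\kappa$ with $\sum|\kappa_i|/D_i<\epsilon$. Then some $\eta_i$ is a zero of a nonzero polynomial of degree at most $C$ and height at most $C(D_1+h(P))/D_i$.
\end{prop}

(The case $t=1$ follows from the case $t=2$ by adding a dummy variable.)

For a nonprincipal ultrafilter $\omega$ on $\N_0$, a left star denotes the ultrapower. We put $\Omega={}^*\mathbb K$ and let $\bn\in{}^*\N$ be the class of the identity sequence. Objects of nonstandard size, such as polynomials of infinite degree, are sequences of ordinary objects, to which we apply theorems termwise. For $a,b\in{}^*\R$ we write $a=O(b)$ if $|a|\le Cb$ for some real $C$, and $a=o(b)$ if this holds for all real $C>0$. A \emph{scale} is a class of positive elements under the relation $a\asymp b$, which means $a=O(b)$ and $b=O(a)$. The sets
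\[\Omega_{<H}=\{y\colon h(y)=o(H)\},\qquad\Omega_{\le H}=\{y\colon h(y)=O(H)\}\]
are algebraically closed subfields of $\Omega$, provided that $H$ is infinite when $p=1$. If $p>1$ and $k\in{}^*\Z$, then $F^k\colon y\mapsto y^{p^k}$ is an automorphism of $\Omega$ that multiplies heights by $p^k$. The \emph{locus} of a point over a field is the smallest closed set over that field containing it.

Call $\omega$ \emph{generic} if it contains no negligible set. Then $x_{\bn}$ is a generic point of a limit component, for every orbit $(x_n)$. The ultrapower at the shifted ultrafilter $\omega+j$ is the ultrapower at $\omega$, with $\bn$ replaced by $\bn+j$. An \emph{invariant measure} is a shift-invariant Radon probability measure on the space of ultrafilters; its support consists of generic ultrafilters. We use Furstenberg's correspondence principle in the following form: if $S$ is not negligible, then $\{\omega\colon S\in\omega\}$ has positive mass for some invariant measure. Such a measure is obtained as a limit of uniform measures on intervals.

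\section{Proof of Theorem~\ref{thm:main} (ii)}\label{sec:regular}

For a point $z$ of a semiabelian variety, let $B(z)$ be the identity component of the Zariski closure of $\Z z$. Let $\gamma\in\Gamma^r$ be a maximal $\Z$-independent tuple. We claim that
\begin{equation}\label{eq:criterion}
z\in G_\Gamma^{[c]}\iff\dim B(z,\gamma)-\dim B(\gamma)\le\dim G-c .
\end{equation}
Indeed, for any tuple $\gamma'$ from $\Gamma$, the number $\dim B(z,\gamma')-\dim B(\gamma')$ is the least dimension of a coset through $z$ defined by means of $\gamma'$. It does not increase when $\gamma'$ is extended, and it is the same for $(\gamma',\gamma)$ as for $\gamma$.

\begin{lemma}\label{lem:linear}
\textup{(a)} If $(w_n)$ is a linear recurrence sequence in $G(K)$, there are a semiabelian variety $G'$ and a linear recurrence sequence $(\phi_n)$ in $\Hom(G',G)$ with $B(w_n)=\phi_n(G')$.

\textup{(b)} For any semiabelian variety $G'$ and any linear recurrence sequence $(\phi_n)$ in $\Hom(G',G)$, the function $\dim\phi_n(G')$ is eventually periodic.
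\end{lemma}

\begin{proof}
For (a), write $w_n=\sum_{i<m}a_i(n)w_i$, where the $a_i$ are the fundamental integer solutions of the recurrence. Take $G'=B(w_0,\dots,w_{m-1})\subseteq G^m$ and $\phi_n(g)=\sum a_i(n)g_i$.

For (b), let $V_\ell$ be the rational Tate module at a prime $\ell\ne p$. Then
\[\dim\phi_n(G')=\rank V_\ell(\phi_n)-\tfrac12\rank V_\ell(\pi\circ\phi_n).\]
The minors of these matrices are linear recurrence sequences in $\Q_\ell$, so the Skolem--Mahler--Lech theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (ii)]
An orbit $(z_n)$ of a regular self-map is a linear recurrence sequence \cite[proof of Lemma~3.1]{BG}. This settles $\Sigma=\Gamma$. For $\Sigma=G_\Gamma^{[c]}$, apply Lemma~\ref{lem:linear} to $w_n=(z_n,\gamma)$ and use \eqref{eq:criterion}.
\end{proof}

\section{Multiplicative relations at a generic point}\label{sec:relations}

\subsection{Real projections of tropical varieties}

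Let $X\subseteq\bG_m^M$ be irreducible of dimension $d$ over an algebraically closed field. Its tropicalization for the trivial valuation is a rational fan of pure dimension $d$ in the dual of $\R^M$, whose maximal cones $\cC$ have multiplicities $m_\cC>0$; see \cite[Chapter~3]{MS}. A sufficiently general point of $\cC$ comes from a valuation on the function field. Hence monomials whose exponents have distinct restrictions to $\cC$ are linearly independent on $X$.

For a subspace $W\subseteq\R^M$ put $\rho(W)=\max_\cC\dim(W|_\cC)$. If $W$ is rational, this is the dimension of the image of $X$ in the torus with character group $W\cap\Z^M$. The next lemma plays the role that Ax's theorem has in \cite{Hab}, and it holds in every characteristic.

\begin{lemma}\label{lem:ax}
If $\rho(W)=e$, there is a rational subspace $R$ with $\rho(R)\le e$ and $\dim W/(W\cap R)\le e$.
\end{lemma}

\begin{proof}
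We first recall some intersection theory. Lattice polytopes $Q_1,\dots,Q_d$ in $\R^M$ define nef divisors on a toric compactification, and so an intersection number $(Q_1\cdots Q_d)$ on the closure of $X$. This number is translation invariant, monotone and Minkowski multilinear, and it extends continuously to real polytopes. The Hodge index inequality
\begin{equation}\label{eq:hodge}
(Q_1Q_2\Theta)^2\ge(Q_1^2\Theta)(Q_2^2\Theta),\qquad\Theta=Q_3\cdots Q_d,
\end{equation}
holds in every characteristic \cite[Section~1.6]{Laz}.

Suppose that $Q_i$ is the convex hull of a finite set $I_i$, and put $f_i(v)=\max_{a\in I_i}(\langle a,v\rangle+c_{i,a})$ with generic real $c_{i,a}$. Then
\begin{equation}\label{eq:stable}
(Q_1\cdots Q_d)=\sum m_\cC\,\bigl|{\det}_\cC(a_1-a_1',\dots,a_d-a_d')\bigr| .
\end{equation}
The sum runs over the cones $\cC$ and pairs $\{a_i,a_i'\}\subseteq I_i$ such that, at some point of $\cC$, each $f_i$ is attained at both $a_i$ and $a_i'$. The determinant is taken in a lattice basis of the span of $\cC$. For rational $I_i$ this is the stable intersection formula \cite[Sections~3.6 and~6.7]{MS}. It extends to real $I_i$ by continuity: a small perturbation does not change whether a term with nonzero determinant occurs, and the other terms stay small.

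If $e=0$, take for $R$ the annihilator of the fan. Suppose $e\ge1$. We may enlarge $W$ so that it is maximal with $\rho(W)=e$. Let $\mathrm{pr}$ be the projection from the dual of $\R^M$ to the dual of $W$. Choose a cone $\cC_0$ whose span projects onto a space $V$ of dimension $e$. Let $S$ be the sum of the spans of all maximal cones whose span projects onto $V$. Then $S$ is rational and $\mathrm{pr}(S)=V$. It suffices to show that $R=S^\perp$ is contained in $W$, for then it has codimension $e$ in $W$.

Suppose that $u\in S^\perp\setminus W$, and put $W'=W+\R u$. By maximality $\rho(W')=e+1$. Call $\cC$ \emph{large} if $\dim(W'|_\cC)=e+1$, and let $\mathrm{pr}'$ be the projection to the dual of $W'$. Take a general point $v_0$ in the interior of $\cC_0$. If $\mathrm{pr}(v_0)\in\mathrm{pr}(\cC)$, then the span of $\cC$ projects onto $V$, so $u|_\cC=0$ and $\cC$ is not large. Thus $\mathrm{pr}'(v_0)$ lies outside the closed cone $\mathrm{pr}'(\cC)$ for every large $\cC$.

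Choose a full-dimensional polytope $P\subseteq W'$ having a facet with outer normal $\mathrm{pr}'(v_0)$, and let $h_P$ be its support function. Take $a_0\in W'$ slightly beyond an interior point of that facet. Then $\langle a_0,v_0\rangle>h_P(v_0)$, while $\langle a_0,\cdot\rangle\le h_P$ on all large cones. Let $P'$ be the convex hull of $P$ and $a_0$. Choose $w_2,\dots,w_e\in W$ and $w_{e+1},\dots,w_d\in\R^M$ that cut out the line $\R v_0$ in the span of $\cC_0$. Put
\[J_i=[0,w_i],\quad Q=P+\sum_{2\le i\le e}J_i,\quad Q'=[0,1]^M+\sum_{i>e}J_i,\quad\Theta=Q^{e-1}Q'^{\,d-e-1}.\]

If $e+1$ of the polytopes in \eqref{eq:stable} lie in $W'$, only large cones contribute. On these cones $a_0$ never attains the maximum, provided that its constant is smaller than the others. Hence
\[(P^2\Theta)=(PP'\Theta)=(P'^2\Theta)>0 .\]
Positivity follows by replacing the polytopes with segments inside them that are independent on a large cone. Applying \eqref{eq:hodge} to $P$ and $P'+\epsilon Q'$ and letting $\epsilon\to0^+$, we get $(PQ'\Theta)\ge(P'Q'\Theta)$.

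On the other hand, $(P'J_2\cdots J_d)>(PJ_2\cdots J_d)$. To see this, give $a_0$ a very negative constant in \eqref{eq:stable}, so that all nonzero terms for $P$ remain terms for $P'$. The corner loci of $f_2,\dots,f_d$ meet $\cC_0$ in a set containing a half-line of direction $v_0$. Along this half-line the term of $a_0$ eventually overtakes all the other terms of $f_1$, which gives a new positive contribution. By multilinearity and monotonicity, $(P'Q'\Theta)>(PQ'\Theta)$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:select}
For $1\le i\le t$ let $X_i\subseteq\bG_m^{M_i}$ be irreducible and contained in no proper coset. Put $d=\sum\dim X_i$, and let $W\subseteq\bigoplus\R^{M_i}$ have dimension greater than $d^2$. After replacing the $X_i$ by the closures of their images in quotient tori, and $W$ by its intersection with the corresponding character space, we can arrange that $d>0$ and that $\dim(W|_{\cC_1\times\dots\times\cC_t})=d$ for some maximal cones $\cC_i$ of the $X_i$.
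\end{lemma}

\begin{proof}
We use induction on $d$. The hypotheses force $d>0$, since a point lies in a proper coset unless $M_i=0$. Put $W_1=W$. If the $i$-th projection of $W_i$ has $\rho=\dim X_i$, choose a cone $\cC_i$ attaining this value, and let $W_{i+1}\subseteq W_i$ be the kernel of restriction to $\cC_i$. If this works for all $i$, we are done.

Otherwise, apply Lemma~\ref{lem:ax} to the projection at the first index $i$ where it fails. Passing to the quotient defined by $R$ lowers $\dim X_i$, and it lowers $\dim W$ by at most $\sum_{j\le i}\dim X_j\le d$. Since $d^2-d\ge(d-1)^2$, the induction hypothesis applies.
\end{proof}

\subsection{A height argument}

From now on a \emph{relation} among elements of an ultrapower is a multiplicative relation with exponents in ${}^*\Z$, and independence of relations is taken over ${}^*\Q$. ``Multiplicatively independent'' keeps its usual meaning, with exponents in $\Z$.

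\begin{prop}\label{prop:vojta}
For $1\le i\le t$ let $u_i\in(\Omega^\times)^{M_i}$ satisfy $h(u_i^a)\asymp H_i$ for all nonzero $a\in\Z^{M_i}$. Let $L_i\subseteq\Omega_{<H_i}$ be algebraically closed, let $d_i=\trdeg_{L_i}L_i(u_i)$, and put $d=\sum d_i$. Assume one of the following:
\begin{enumerate}
\item[(a)] $p=1$, $H_1$ is infinite, $H_i=o(H_{i+1})$ for $i<t$, and $L_i=\Omega_{<H_i}$;
\item[(b)] $p>1$, all $H_i$ equal $1$, all $L_i$ equal $L$, and $\trdeg_LL(u_1,\dots,u_t)=d$.
\end{enumerate}
Then the coordinates of $u=(u_1,\dots,u_t)$ satisfy at most $d^2$ independent relations.
\end{prop}

\begin{proof}
\emph{Step 1: reduction.} Put $\ell_v(w)=\sum_iH_i^{-1}\langle w_i,\log|u_i|_v\rangle$. Let $W$ be the space of real vectors $w\in\bigoplus\R^{M_i}$ with $\int|\ell_v(w)|\,dv=o(1)$. Suppose that there are more than $d^2$ independent relations. Then there are $d^2+1$ orthonormal vectors over ${}^*\R$ killed by all $\ell_v$. Their standard parts lie in $W$, so $\dim W>d^2$.

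Let $X_i$ be the locus of $u_i$ over $L_i$. It lies in no proper coset, because no nontrivial monomial in $u_i$ lies in $L_i$. Apply Lemma~\ref{lem:select}. This replaces each $u_i$ by a tuple of monomials in it, which preserves the hypotheses, and we discard the empty tuples. Let $\nu_i\colon\Z^{M_i}\to\Z^{d_i}$ be the surjection given by restriction to $\cC_i$. We now have $d>0$, and $(\nu_i)\colon W\to\R^d$ has a linear section $s$.

\emph{Step 2: many monomials of small height.} In case (a), choose $H$ with $H_t=o(H)$. In case (b), let $H$ be a large standard integer; implied constants will not depend on it. Put $b_i=\lfloor H/H_i\rfloor$. For $\lambda\in\prod_i\{1,\dots,b_i\}^{d_i}$, put $w=s(\lambda_1/b_1,\dots,\lambda_t/b_t)$ and choose integer vectors
\[a_i=b_iw_i+O(1)\quad\text{with}\quad\nu_i(a_i)=\lambda_i .\]
Let $\cB$ be the resulting set of $\prod b_i^{d_i}$ monomials $x^a$. They are linearly independent on $X=\prod X_i$. This remains true when the $b_i$ are infinite: the tropicalization is generically constant in algebraic families \cite{KP}, so $\omega$-almost all the varieties representing $X_i$ have the same tropicalization as $X_i$.

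If $e_1,\dots,e_d$ is the standard basis, then for all $x^a\in\cB$ and all $v$,
\[\bigl|\log|u^a|_v\bigr|\le H\sum_l|\ell_v(s(e_l))|+O\Bigl(\sum_{i,j}\bigl|\log|u_{ij}|_v\bigr|\Bigr).\]
Hence the family $\cB(u)$ of all their values satisfies
\begin{equation}\label{eq:small}
h(\cB(u))=o(H)+O(H_t).
\end{equation}

\emph{Step 3: an identity on $X$.} Choose Noether normalizations $L_i[y_i]\subseteq L_i[X_i]$, finite sets of module generators, and matrices over $L_i[y_i]$ describing multiplication by the coordinates and their inverses. Multiplying these matrices expresses a monomial with exponents $O(b_i)$ in terms of the generators, with coefficients of degree $O(b_i)$ in $y_i$.

Let $J$ be a standard integer and put $g=x_{t1}^{\lfloor b_t/J\rfloor}$. The $J|\cB|$ functions $g^jx^a$, with $0\le j<J$ and $x^a\in\cB$, span a space of dimension at most $C|\cB|$, where $C$ does not depend on $J$. Fix $J\ge2C$. We obtain an identity
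\begin{equation}\label{eq:identity}
\sum_{j<J}g^jP_j=0\quad\text{on }X,
\end{equation}
where the $P_j$ are linear combinations of $\cB$, not all zero on $X$. Note that $h(g(u))\ge cH$ for a real $c>0$ independent of $H$.

\emph{Step 4: case} (b). The $P_j$ have finitely many coefficients, which can be taken in $L$. Since $u$ is a generic point of $X$ over $L$, the $P_j(u)$ are not all zero. By \eqref{eq:small} their joint height is $O(1)$. Then \eqref{eq:identity} gives $h(g(u))=O(1)$, which is false for large $H$.

\emph{Step 5: case} (a). Let $\varrho$ be the tensor product of the regular representations of the $L_i(X_i)$ over $L_i(y_i)$. Let $\delta=\prod\delta_i$, with $0\ne\delta_i\in L_i[y_i]$, clear the denominators of $\varrho$ on the module generators. By Step~3, the matrices $\delta\varrho(g^jx^a)$ have polynomial entries of degree $O(b_i)$ in $y_i$. The family of all their coefficients has height $\sum b_i\,o(H_i)=o(H)$. Since $\log|\cB|=o(H)$, Proposition~\ref{prop:siegel} lets us choose the coefficients in \eqref{eq:identity} with joint height $o(H)$.

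Each $u_i$ is generic over $L_i$, so the $Y_i=y_i-y_i(u)$ are local parameters on $X$ at $u$. Give $Y^\kappa$ the weight $\sum|\kappa_i|/b_i$. For a nonzero $P_j$, the polynomial $P=\det(\delta\varrho(P_j))$ is nonzero. It has degree $O(b_i)$ in $y_i$ and height $o(H)$, and it is a multiple of $P_j$ in the coordinate ring of $X$.

We claim that $P$, and therefore $P_j$, has a nonzero Taylor coefficient of infinitesimal weight. Otherwise Proposition~\ref{prop:product} gives an index $i$ and a nonzero polynomial vanishing at $y_i(u)$, of standard degree and of height $o(H)/b_i=o(H_i)$. Its coefficients lie in $L_i$, over which the coordinates of $y_i(u)$ are algebraically independent. This proves the claim.

Let $\kappa$ have least weight among the multi-indices for which some Taylor coefficient $P_{j,\kappa}$ is nonzero. Then $\sum|\kappa_i|H_i=o(H)$, and \eqref{eq:identity} gives
\begin{equation}\label{eq:root}
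\sum_{j<J}g(u)^jP_{j,\kappa}=0 .
\end{equation}

It remains to bound the $P_{j,\kappa}$. The minimal equation of $x_{ij}$ over $L_i[y_i]$ has a simple root at $u$. So $Z=x_{ij}/u_{ij}-1$ satisfies an equation $Z=\sum c_{\mu l}Y_i^\mu Z^l$ of standard degree, with $c_{00}=c_{01}=0$ and coefficients of height $O(H_i)$. As in Eisenstein's theorem, the coefficient of $Y_i^\mu$ in $Z$ is an integer polynomial in the $c$'s of degree less than $2|\mu|$ and length at most $C^{|\mu|}$. Thus there are $r_{i,v}\ge1$ with $\int\log r_{i,v}\,dv=O(H_i)$ such that these coefficients are bounded by $r_{i,v}^{|\mu|}$. At archimedean places we enlarge $r_{i,v}$ by a constant factor, so that $|Z|_v\le1/2$ on the polydisc of radius $1/r_{i,v}$.

The coefficient of $Y^\kappa$ in $x^a/u^a$ is then at most $\prod r_{i,v}^{|\kappa_i|}$ at finite places. By Cauchy's estimate, the same bound holds at archimedean places with an extra factor $2^{O(b_1)}$. As $b_1=o(H)$, these bounds and \eqref{eq:small} show that the family $(P_{j,\kappa})_j$ has height $o(H)$. By \eqref{eq:root}, $h(g(u))=o(H)$, a contradiction.
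\end{proof}

\subsection{Counting relations}

When $p>1$ we put $\tau=F^{\bn}$. For a field $E\subseteq{}^*K_0$, let $\cE$ be the compositum of the fields $\tau^lE$, $l\in\Z$. Consider the following condition.
\begin{itemize}
\item[(I)] If $k_1,\dots,k_t\in{}^*\Z$ are pairwise incongruent modulo $\Z+\Z\bn$, then the fields $F^{k_i}\cE$ are algebraically independent over $\F_p$.
\end{itemize}

\begin{prop}\label{prop:count}
Let $E\subseteq{}^*K_0$ be finitely generated, of transcendence degree $d$ over the prime field, and let $g_1,\dots,g_M\in E^\times$. Assume one of the following:
\begin{enumerate}
\item[(a)] $p=1$ and the $g_j$ are multiplicatively independent modulo algebraic numbers;
\item[(b)] $p>1$, \textup{(I)} holds, $h(g_j)\le p^{O(\bn)}$, and the elements $\tau^lg_j$ $(l\ge0$, $1\le j\le M)$ are multiplicatively independent.
\end{enumerate}
Then the $g_j$ satisfy at most $d^2$ independent relations.
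\end{prop}

\begin{proof}
(a) There is $D$ such that every finitely generated subring of $K_0$ has a homomorphism to a number field of degree at most $D$. Enumerate $E$ and choose representing sequences. At the $n$-th index, specialize the ring generated by the $n$-th terms of the first $n$ sequences. This defines an embedding $E\to\Omega$ that preserves relations. By Northcott's theorem, it sends transcendental elements to elements of infinite height.

The sets $\{a\in\Z^M\colon h(g^a)=O(H)\}$ form a finite chain of primitive sublattices. A basis adapted to this chain gives tuples $u_i$ as in Proposition~\ref{prop:vojta}~(a). Since $L_i$ contains the coordinates of $u_1,\dots,u_{i-1}$, we have $\sum d_i\le d$.

(b) The $g_j$ generate a free $\Z[\tau]$-module $\mathcal N\subseteq{}^*K_0^\times$ of rank $M$. Call two scales \emph{equivalent} if their ratio is $p^{l\bn}$ with $l\in\Z$. Elements with heights in pairwise inequivalent scales are $\Z[\tau]$-independent, so at most $M$ classes occur in $\mathcal N$. Each nontrivial element has height between a positive constant and $p^{O(\bn)}$. Hence the scales occurring in $\mathcal N$ are well ordered.

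Choose $g_1',\dots,g_M'\in\mathcal N$ successively, each of least scale among the elements $\Z[\tau]$-independent of the earlier ones. Within each class, apply nonnegative powers $\tau^{l_j}$ to bring the $g'_j$ to a common scale $H_i$, and call the resulting tuple $u_i$. Every nontrivial monomial in $u_i$ has scale $H_i$. For if one had smaller scale and $j$ were the largest index occurring in it, then applying $\tau^{-l_j}$ would give an element of $\mathcal N$ contradicting the choice of $g_j'$.

Let $\cE_i=\cE\cap\Omega_{<H_i}$ and $d_i=\trdeg_{\cE_i}\cE_i(u_i)$. The tuples $\tau^lu_i$ with $0\le l<m$ have distinct scales, and $\tau^l\cE_i$ contains all those of smaller scale than $\tau^lu_i$. So they generate a field of transcendence degree at least $m\sum d_i$. This field lies in the compositum of $m+O(1)$ fields $\tau^lE$. Letting $m\to\infty$ gives $\sum d_i\le d$.

Finally, put $k_i=-\lfloor\log_pH_i\rfloor$, and let $L\subseteq\Omega_{<1}$ be the algebraic closure of the compositum of the $F^{k_i}\cE_i$. By (I), the tuples $F^{k_i}u_i$ satisfy Proposition~\ref{prop:vojta}~(b) with these $d_i$. Their coordinates are obtained from the $g_j$ by a matrix invertible over ${}^*\Q$, because $p^{\bn}$ is transcendental over $\Q$. The number of independent relations is therefore the same.
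\end{proof}

\section{Frobenius twists of an orbit}\label{sec:frobenius}

In this section $p>1$, and orbits are orbits over $\F_p$ consisting of $K_0$-points. If $(x_n)$ is an orbit of $\Phi$, then
\[x_n^{[m]}=(x_n,F^nx_n,\dots,F^{(m-1)n}x_n)\]
is an orbit of $(\Phi,F\Phi,\dots,F^{m-1}\Phi)$. For generic $\omega$, Lemma~\ref{lem:limit} shows that the fields $\F_p(x_{\bn+j})$, $j\in\Z$, all have the same algebraic closure. Our aim is the following.

\begin{prop}\label{prop:independent}
There is $q\ge1$ such that, after replacing $(x_n)$ by any of the orbits $(x_{qn+a})$, the field $E=\F_p(x_{\bn})$ satisfies \textup{(I)} for almost every $\omega$, with respect to any invariant measure.
\end{prop}

\subsection{Critical scales}

The fields $L,L_i$ in this subsection are finitely generated subfields of the ultrapower of the perfect closure of $K_0$, and independence means algebraic independence over $\F_p$. A scale $H$ is \emph{critical} for $L$ if
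\[e_L(H):=\trdeg(L\Omega_{<H}/\Omega_{<H})-\trdeg(L\Omega_{\le H}/\Omega_{\le H})\]
is positive. Applying $F^k$ multiplies the critical scales by $p^k$.

\begin{lemma}\label{lem:critical}
We have $\sum_He_L(H)=\trdeg L$. Fields with pairwise disjoint sets of critical scales are independent.
\end{lemma}

\begin{proof}
Write $L=\F_p(y)$. The locus of $y$ over the field ${}^*\overline{\F}_p$ of elements of height zero has dimension $\trdeg L$. This is because the perfect closure of $K_0$ is linearly disjoint from $\overline{\F}_p$ over a finite field. This locus and the loci over the fields $\Omega_{\le H}$ form a decreasing chain of irreducible varieties, which is finite and ends with the point $y$.

For each member other than the first, take the largest height $H$ among generators of its smallest field of definition. The chain passes to that member from the preceding one exactly between $\Omega_{<H}$ and $\Omega_{\le H}$. This proves the formula.

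If $L\subseteq L'$ then $e_L(H)\le e_{L'}(H)$, since the transcendence degree of $L'$ over $L\Omega_{\le H}$ is at most that over $L\Omega_{<H}$. Take for $L'$ the compositum and sum over $H$ to get the second assertion.
\end{proof}

Call $(k_1,\dots,k_m)\in({}^*\Z)^m$ a \emph{circuit} for $L_1,\dots,L_m$ if the fields $F^{k_i}L_i$ are dependent but every proper subfamily is independent.

\begin{lemma}\label{lem:finite}
For given $L_1,\dots,L_m$ there are finitely many circuits modulo $\Z^m+{}^*\Z\cdot(1,\dots,1)$.
\end{lemma}

\begin{proof}
Two of the twisted fields share a critical scale, so some difference $k_i-k_j$ lies in one of finitely many classes modulo $\Z$. This suffices if $m=2$. For $m>2$, fix a representative $k$ of the class and replace $L_i,L_j$ by the single field $(F^kL_i)L_j$. Standard powers of $F$ do not change algebraic closures, so we get a circuit of length $m-1$, and we conclude by induction.
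\end{proof}

\subsection{Circuits along an orbit}

\begin{lemma}\label{lem:rational}
Let $(x_n)$ be an orbit and $\mu$ an invariant measure. For $\mu$-almost every $\omega$, each circuit $(k_i)$ for copies of $\F_p(x_{\bn})$ satisfies $k_i-k_j\in\Q\bn+O(1)$ for all $i,j$.
\end{lemma}

\begin{proof}
Let $d$ be the dimension of the limit components. The \emph{type} of a circuit is the locus $Z\subseteq X^m$ of $(F^{k_i}x_{\bn})_i$ over $\F_p$. It has dimension less than $md$, and it is unchanged by a common translation of the $k_i$. There are countably many possible types, so we fix one.

Let $\mathcal A$ be the set of generic $\omega$ that have a circuit of type $Z$ with $k_2-k_1\notin\Q\bn+O(1)$. This imposes countably many conditions on $(k_i)$, each of which can be tested termwise. By countable saturation, $\mathcal A$ is closed. If $\mu(\mathcal A)>0$, Poincar\'e recurrence gives $\omega\in\mathcal A$ with $\omega+j\in\mathcal A$ for infinitely many $j$. All the corresponding circuits are circuits for copies of $\F_p(x_{\bn})$. By Lemma~\ref{lem:finite}, after shifting $\omega$ we find a circuit $(k_i)$ as in the definition of $\mathcal A$, and standard integers $j\ge1$ and $c_i\ge0$, such that both
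\[(F^{k_i}x_{\bn})_i\quad\text{and}\quad(F^{k_i+c_i}x_{\bn+j})_i\]
have locus $Z$. Therefore $\Psi=(F^{c_i}\Phi^j)_i$ maps $Z$ into itself wherever it is defined.

Partition the indices into classes $I_1,\dots,I_r$, putting two indices together when their numbers $k_i-c_i\lfloor\bn/j\rfloor$ differ by a standard integer. By assumption $r\ge2$. For $i\in I_s$ write $k_i=b_s+e_i+c_i\lfloor\bn/j\rfloor$ with $e_i\in\Z$, and put
\[\eta_s=\bigl(F^{e_i+c_i\lfloor\bn/j\rfloor}x_{\bn}\bigr)_{i\in I_s}.\]
Proper subfamilies of a circuit are independent, so $\trdeg\F_p(\eta_s)=|I_s|d$.

Represent $b_s$ by a sequence $b_s(n)$. For $\omega$-almost every standard $n$, we have $n\equiv\bn\pmod j$, and the point with components $F^{b_s(n)+e_i+c_i\lfloor n/j\rfloor}x_n$ lies in $Z$. So do all its iterates under $\Psi$. Taking the iterate of order $(\bn-n)/j$, we obtain
\begin{equation}\label{eq:inZ}
\bigl(F^{b_1(n)}\eta_1,\dots,F^{b_r(n)}\eta_r\bigr)\in Z .
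\end{equation}
Here the $\eta_s$ are fixed, while the standard integers $b_s(n)$ can be made as far apart as we wish.

Choose a valuation on the algebraic closure of $\F_p(\eta_1,\dots,\eta_r)$ with residue field $\overline{\F}_p$. Let $V_s$ be the $\overline{\F}_p$-span of the monomials in $\eta_s$ of degree at most $D$, where $D$ bounds the degrees of equations for $Z$. Each $V_s$ has a basis whose elements have distinct valuations. If the $b_s(n)$ are far apart, the products of the twisted basis elements also have distinct valuations. So multiplication is injective on $\bigotimes_sF^{b_s(n)}V_s$. By \eqref{eq:inZ}, the equations of $Z$ then vanish on the product of the loci of the $F^{b_s(n)}\eta_s$ over $\overline{\F}_p$. This gives $\dim Z\ge md$, a contradiction.
\end{proof}

\subsection{Bounding the denominators}

\begin{proof}[Proof of Proposition~\ref{prop:independent}]
For generic $\omega$, let $d(q,m)$ be the transcendence degree of the compositum of the fields $F^{l\lfloor\bn/q\rfloor}E$, $0\le l<m$. It is the dimension of the limit components of the orbit $n\mapsto(F^{ln}x_{qn})_{l<m}$, so it does not depend on $\omega$. The differences $d(q,m+1)-d(q,m)$ are nonincreasing in $m$, and hence stabilize at an integer $\delta(q)\ge0$. Choose $q$ with $\delta(q)$ minimal. Passing to $(x_{qn+a})$ replaces $\delta(q')$ by $\delta(qq')$. So we may now assume that $\delta(1)\le\delta(q)$ for all $q$.

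Let $E_m=\F_p(x^{[m]}_{\bn})$. Take a generic $\omega$ that satisfies Lemma~\ref{lem:rational} for all the orbits $(x_n^{[m]})$, and suppose that (I) fails. Then some circuit for copies of some $E_m$ has entries pairwise incongruent modulo $\Z+\Z\bn$. By the lemma, $k_i-k_1=c_i\bn/q+O(1)$ for some $q$ and integers $c_i$ that are distinct modulo $q$.

Put $\theta=F^{\lfloor\bn/q\rfloor}$, so that $\theta^q$ and $\tau$ differ by a standard power of $F$. For some $m_0$, the fields $\theta^cE_{m_0}$ with $0\le c<q$ are then dependent. Let $L$ be their compositum. By Lemma~\ref{lem:critical}, there is $l_0\ge1$ such that the fields $\tau^{ll_0}L$, $l\ge0$, are independent.

Define the defect of a family of fields as the sum of their transcendence degrees minus that of their compositum. It does not decrease when the fields are enlarged. The $q$ fields $\prod_{l<r}\tau^{ll_0}\theta^cE_{m_0}$ have defect at least $r$. They are contained in the fields $\theta^cE_m$ with $m=rl_0+m_0$, so
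\[q\,d(1,m)-d(q,qm)\ge r .\]
Dividing by $m$ and letting $r\to\infty$ gives $\delta(1)>\delta(q)$, a contradiction.
\end{proof}

Finally, we need one modulus that works for all the orbits $(x_n^{[m]})$.

\begin{lemma}\label{lem:ritt}
The number of limit components of $(x_n^{[m]})$ is bounded independently of $m$.
\end{lemma}

\begin{proof}
Take coordinates on an affine open set containing the generic points of the limit components of $(x_n)$. Let $I$ be the ideal of polynomials $P(Y_0,Y_1,\dots)$ over $\F_p$ such that $P(x_n,F^nx_n,F^{2n}x_n,\dots)=0$ for almost all $n$. Give the polynomial ring the endomorphism $Y_l\mapsto Y_{l+1}$. Then $I$ is the intersection, over generic $\omega$, of the kernels of homomorphisms to the difference fields $(\Omega,\tau)$. So it is a perfect difference ideal.

By the Ritt--Raudenbush theorem \cite[Chapter~3]{Cohn}, a perfect difference ideal in this ring is an intersection of finitely many primes, say $r$. The part of $I$ in the variables $Y_0,\dots,Y_{m-1}$ is the ideal of the union of the limit components of $(x^{[m]}_n)$. Hence there are at most $r$ of them.
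\end{proof}

\section{Proofs of Theorem~\ref{thm:structure} and Theorem~\ref{thm:main} (i)}\label{sec:general}

\subsection{The case of a torus}

\begin{prop}\label{prop:torus}
Let $(t_n)$ be a dynamical sequence in $\bG_m^N(K)$. There are $q$ and, for each $0\le a<q$, vectors $\chi_i$ satisfying the assertions of Theorem~\ref{thm:structure}, with \textup{(ii)} replaced by the following: if $\Delta\subseteq K^\times$ has finite rank, then for almost all $n$, every $e\in\Z^N$ with $t_{qn+a}^e\in\Delta$ lies in the $\Q$-span of the $\chi_i(p^n)$.
\end{prop}

\begin{proof}
If $K=\overline{\F}_p$, the sequence is eventually periodic and we take $s=N$. Otherwise, spread the data out over a finitely generated algebra over the prime field. This gives $t_n=f(x_n)$, where $(x_n)$ is an orbit over the prime field, $f$ is defined over the prime field, and all $x_n$ are $K_0$-points for an infinite finitely generated field $K_0\subseteq K$. If $p>1$, the heights $h(t_n)$ grow at most exponentially, since a morphism increases heights at most linearly.

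If $p>1$, first pass to the progressions of Proposition~\ref{prop:independent}. Using Lemma~\ref{lem:ritt}, choose $Q$ divisible by the number of limit components of every $(x_n^{[m]})$. If $p=1$, let $Q$ be the number of limit components of $(x_n)$. From now on $n$ runs through one residue class modulo $Q$. At the end we reindex by $n=Qn'+a$, which replaces $\chi(x)$ by $\chi(p^ax^Q)$.

Let $\cQ=\Q(x)$ if $p>1$, and $\cQ=\Q$ if $p=1$. Consider sequences in $K^\times\otimes\Q$, identifying those that agree for large $n$. They form a $\cQ$-vector space, on which $x$ acts as multiplication by $p^n$. The shift $\sigma\colon n\mapsto n+Q$ acts semilinearly, with $\sigma x=p^Qx\sigma$. Let $\cM$ be the module generated by the coordinates of $(t_n)$ over the skew polynomial ring $\cQ[\sigma]$. This ring is Euclidean on both sides, so the torsion elements form a submodule $\cM_{\mathrm{tor}}$ and $\cM/\cM_{\mathrm{tor}}$ is free.

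Let $\chi_1,\dots,\chi_s$ be a basis of the kernel of $\cQ^N\to\cM/\cM_{\mathrm{tor}}$, with denominators cleared; take the standard basis if $s=N$. Choose $r=N-s$ coordinates $g_1,\dots,g_r$ of $(t_n)$ that give a basis of the image.

\emph{The recurrences.} The sequence $w_n=t_n^{\chi_i(p^n)}\in K_0^\times$ is dynamical, and it lies in $\cM_{\mathrm{tor}}$. So modulo roots of unity it satisfies a recurrence whose coefficients are polynomials in $p^n$. Its terms therefore lie in a subgroup of $K_0^\times$ of finite rank, which is finitely generated.

Take coordinates on this group modulo torsion. If $p>1$, the coordinates of $w_n$ grow at most exponentially, because the height of an element is a weighted $\ell^1$-norm of its divisor. By Lemma~\ref{lem:borel}, some monic $P\in\Z[\sigma]$ sends $(w_n)$ to a sequence of roots of unity in $K_0$. That sequence is dynamical and takes finitely many values, so it is eventually periodic. This proves (i).

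\emph{Independence.} We show that for $\Delta$ of finite rank, the set
\[S=\{n\colon g_{1,n},\dots,g_{r,n}\text{ are multiplicatively dependent modulo }\Delta\}\]
is negligible. Choose $l$ larger than the $\sigma$-degrees of the coordinates of the $g_i$ in a basis of $\cM/\cM_{\mathrm{tor}}$. Then the elements $\sigma^{jl}g_i$, for $j\ge0$ and $1\le i\le r$, are $\cQ$-independent modulo $\cM_{\mathrm{tor}}$.

Suppose that $S$ is not negligible. By the correspondence principle and Poincar\'e recurrence, there is a generic $\omega$ such that $\bn+jlQ\in{}^*S$ for $j=0$ and for infinitely many other $j$. If $p>1$, we may also require that $E=\F_p(x_{\bn})$ satisfies (I). If $p=1$, put $E=\Q(x_{\bn})$. Let $d=\trdeg E$.

The elements $g_{i,\bn+jlQ}\in E^\times$ satisfy the independence hypothesis of Proposition~\ref{prop:count}. Indeed, by the choice of $Q$, an equation over the prime field that holds at $x_{\bn}$, or at $x_{\bn}^{[m]}$, holds for all large $n$ in our class. For $p>1$, a failure of the hypothesis would thus give a $\cQ$-linear relation among the $\sigma^{jl}g_i$. For $p=1$, it would give a nontrivial monomial in them that takes finitely many values; such a monomial is eventually periodic, and so lies in $\cM_{\mathrm{tor}}$.

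Now take $d^2+\rank\Delta+1$ values of $j$ with $\bn+jlQ\in{}^*S$. Each gives a relation modulo ${}^*\Delta$, and these relations involve disjoint sets of elements. Eliminating $\Delta$ leaves at least $d^2+1$ independent relations. This contradicts Proposition~\ref{prop:count}, so $S$ is negligible.

To finish, enlarge $\Delta$ so that it contains all $t_n^{\chi_i(p^n)}$. For large $n$, the $\chi_i(p^n)$ and the $r$ chosen coordinate vectors form a basis of $\Q^N$. If $t_n^e\in\Delta$ and $n\notin S$, the components of $e$ along those coordinate vectors must vanish.
\end{proof}

\subsection{Passing to a semiabelian variety}

As in \cite{BG}, we subtract a linear recurrence sequence in order to land in the torus.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The sequence $\pi(z_n)$ is dynamical in $A$, so it satisfies a monic recurrence over $\Z$. Let $(\beta_n)$ be the solution of that recurrence in $G(K)$ with the same initial values as $(z_n)$. It is dynamical, as one sees from the companion matrix. Hence $t_n=z_n-\beta_n$ is a dynamical sequence in $T(K)$, and we apply Proposition~\ref{prop:torus} to it. Only (ii) remains to be proved.

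Enlarge $\Gamma$ so that it contains all $\beta_n$, and take $\Delta$ from Lemma~\ref{lem:characters}. Let $n$ lie outside the negligible set attached to $\Delta$, and suppose that $z_{qn+a}\in\Gamma+B$. Then $t_{qn+a}\in\Gamma+B$, so each character $\chi$ trivial on $(B\cap T)^0$ satisfies $\chi(t_{qn+a})\in\Delta$. Such a character lies in the span of the $\chi_i(p^n)$, and is therefore trivial on $T_n$. Hence $T_n\subseteq(B\cap T)^0$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:main} (i)}

Restrict to one of the progressions in Theorem~\ref{thm:structure}, and index it by $n$. First let $\Sigma=\Gamma$. If $s<N$, then $T_n$ is nontrivial, and part (ii) with $B=0$ shows that the return set is negligible. If $s=N$, then $(t_n)$ and $(z_n)$ are linear recurrence sequences, and the return set is eventually periodic.

For $\Sigma=G_\Gamma^{[c]}$ we apply Theorem~\ref{thm:structure} to the dynamical sequence $(z_n,\gamma)$ of \eqref{eq:criterion}, which we rename $(z_n)$. We must describe the sets $\{n\colon\dim B(z_n)\le e\}$.

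Let $\chi$ be the matrix with rows $\chi_i$. Choose a matrix $\psi$ over $\Z[x]$ and $0\ne D\in\Z[x]$ with $\chi\psi=D\cdot\mathrm{Id}_s$, both constant if $p=1$. For large $n$, the endomorphism
\[\epsilon_n=D(p^n)-\psi(p^n)\chi(p^n)\]
of $T$ has image $T_n$. In additive notation,
\[D(p^n)z_n=w_n+\epsilon_n(t_n),\qquad\text{where}\quad w_n=D(p^n)\beta_n+\psi(p^n)\chi(p^n)t_n .\]
By Theorem~\ref{thm:structure}~(i), $(w_n)$ is a linear recurrence sequence. Write $B(w_n)=\phi_n(G')$ as in Lemma~\ref{lem:linear}~(a). For all large $n$ we obtain
\begin{equation}\label{eq:final}
B(z_n)\subseteq B(z_n)+T_n=\phi_n(G')+\epsilon_n(T).
\end{equation}
By Theorem~\ref{thm:structure}~(ii) with $\Gamma=0$, the inclusion is an equality for almost all $n$.

The right side of \eqref{eq:final} is the image of a linear recurrence sequence in $\Hom(G'\times T,G)$. By Lemma~\ref{lem:linear}~(b), its dimension is eventually periodic. So $\{n\colon\dim B(z_n)\le e\}$ contains all large $n$ in the progressions on which that dimension is at most $e$, and it meets the other progressions in a negligible set. This completes the proof. \qed

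\end{document}
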